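\documentclass[11pt, a4paper]{article}
\usepackage{amsmath, amsthm, amssymb, enumerate}
\usepackage[margin=2cm]{geometry}

\newcommand{\im}{\operatorname{im}}
\newcommand{\genset}[1]{\langle#1\rangle}
\newcommand{\set}[2]{\{#1:#2\}}
\newcommand{\C}{\mathcal{C}}

\theoremstyle{plain}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{corollary}[equation]{Corollary}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}

\begin{document}

\title{Cycles and complexity in semigroups based on digraphs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
  Each arc $(a,b)$ of a digraph $D$ determines a transformation that moves $a$
  to $b$ and moves nothing else, and these transformations generate a
  semigroup $\genset{D}$. East, Gadouleau and Mitchell gave, for each fixed
  $k$, a linear time test for whether $\genset{D}$ has an element with a cycle
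  longer than $k$, and left open the classification of the digraphs for which
  it does. We determine all the cycle lengths occurring in $\genset{D}$ by a
  closed formula. This gives the classification, and a linear time algorithm
  with no dependence on $k$.

  We then determine the Krohn--Rhodes complexity of $\genset{D}$ for every
  digraph $D$, again in linear time. For a connected graph on $n$ vertices it
  is one of $0$, $1$, $2$, $n-4$, $n-3$ and $n-2$. This solves three problems
  of Horv\'ath, Nehaniv and Podoski. It also settles the remaining part of a
  conjecture of Rhodes: the conjecture is false, and we list all the
  counterexamples.
\end{abstract}

\section{Introduction}

Let $V$ be a finite set. A \textit{transformation} of $V$ is a map $V\to V$;
we write maps on the right and compose them from left to right. For distinct
$a,b\in V$, let $(a\to b)$ be the transformation that sends $a$ to $b$ and
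fixes every other point. If $D$ is a digraph on $V$ without loops, then we
regard each arc $(a,b)$ as the transformation $(a\to b)$, and write
$\genset{D}$ for the \textit{arc-generated} semigroup that these generate. A
\textit{cycle of length $k$} of a transformation is a set of $k$ points that it
permutes cyclically, and the points on cycles are called \textit{periodic}.
The greatest length of a cycle of an element of $\genset{D}$ is denoted by
$l(D)$.

These semigroups go back to Rhodes~\cite{R10}, who called them semigroups of
flows. He conjectured a description of their maximal subgroups. He also
conjectured that $\genset{D}$ has Krohn--Rhodes complexity $n-2$ whenever $D$
is strongly connected, has $n$ vertices, and is \textit{antisymmetric}, meaning
that it has no pair of opposite arcs~\cite[Conjecture 6.51i]{R10}. Horv\'ath,
Nehaniv and Podoski~\cite{HNP17} determined the maximal subgroups for all
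digraphs. They proved that the complexity is $n-2$ for $2$-connected graphs,
and that it is $n-3$ or $n-2$ for $2$-edge-connected graphs. Their Problems
1--3 ask for its value for the remaining $2$-edge-connected graphs, for the
\textit{bowtie} (two triangles sharing a vertex), and for arbitrary digraphs.
Complexity is now known to be computable~\cite{MRS24}, but that result gives no
formula for these semigroups.

East, Gadouleau and Mitchell~\cite{EGM} studied the parameter $l$. They
classified the connected graphs $G$ on $n$ vertices with $l(G)$ equal to $1$,
$2$ or $n-1$, and computed $l(G)$ when $G$ consists of two graphs joined by a
sufficiently long path. Their main theorem is that, for fixed $k$, the
inequality $l(G)\le k$ can be decided in time $O(n)$. The algorithm enumerates
$\genset{G}$ when $n\le(k+2)(k+1)(2k-1)$, and they regarded a classification
for general $k$ as out of reach.

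In this paper we determine both $l(D)$ and the complexity of $\genset{D}$ for
every digraph. Both questions reduce to connected graphs. We show that
$$l(G)=n-1-d(G),$$
where $d(G)$ is the number of vertices in a longest isthmus of $G$, except that
$l(G)=n-2$ for $2$-connected bipartite graphs of odd order. Every smaller
length also occurs (Theorem~\ref{th:l}). Hence all cycle lengths can be found
in linear time, and $l(G)\le k$ can be decided in time $O(n+k^2)$ with $k$ part
of the input (Theorem~\ref{th:algorithm}). The complexity is given in
Theorem~\ref{th:complexity}. It is governed not by the longest cycle, but by
the number of periodic points that can accompany a cycle of length at least $3$
(Corollary~\ref{cor:periodic}). The bowtie has complexity $2$, whereas Rhodes's
conjecture predicts $3$.

The cycle problem is closely related to pebble motion on graphs. The case of
one empty vertex was solved by Wilson~\cite{W74}. Kornhauser, Miller and
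Spirakis~\cite{KMS84} showed that with $k\ge2$ empty vertices, on a connected
graph that is not a cycle, all configurations are mutually reachable exactly
when there is no isthmus with $k$ vertices; see \cite[Theorem B]{NS12}. The
formula for $l(G)$ can also be deduced from these two theorems. We give a short
direct proof instead, because its main tool, the derived graph, also drives the
computation of the complexity. That graph records pairs of pebbles that can be
brought into contact, a relation studied by Nakamigawa and Sakuma~\cite{NS12}.
For the complexity, our lower bound uses the method of Rhodes and
Tilson~\cite{RT72}, and our upper bound is modelled on the holonomy
decomposition~\cite{E76} and on the flows of Henckell, Rhodes and
Steinberg~\cite{HRS}.

Section~\ref{sec:preliminaries} collects the results that we quote and
introduces the derived graph. Cycles are treated in Section~\ref{sec:cyclic},
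and complexity in Section~\ref{sec:complexity}.

\section{Preliminaries}\label{sec:preliminaries}

\subsection{Digraphs}

A \textit{graph} is a digraph in which every arc comes with its opposite; such
a pair of arcs is an \textit{edge}. Cycles in graphs have length at least $3$,
and we call a cycle \textit{long} if it has length at least $4$. We write $V-v$
for $V\setminus\{v\}$.

Let $G$ be a connected graph with vertex set $V$, where $|V|=n\ge2$. It is
\textit{separable} if it has a cut vertex, and \textit{odd bipartite} if it is
bipartite and $n$ is odd. Its \textit{blocks} are its maximal connected
non-separable subgraphs. A block is either a bridge, or has the property that
any two of its vertices lie on one of its cycles. The graph $G$ has no long
cycle if and only if each block is a bridge or a triangle.

If $B$ is a block and $u\in V$, then $B$ has a unique vertex nearest to $u$. We
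write $B_u$ for the set of all the \emph{other} vertices of $B$. For fixed $u$,
the sets $B_u$ partition $V-u$, and each induces a connected subgraph.

An \textit{isthmus} is a path $p_1,\ldots,p_d$, with $d\ge1$, whose vertices
are cut vertices, whose edges are bridges, and whose inner vertices have degree
$2$ in $G$. The vertices off the isthmus can then be split into two non-empty
\textit{sides} $L$ and $R$, so that every edge not on the isthmus lies within
$L\cup\{p_1\}$ or within $R\cup\{p_d\}$. We write $d(G)$ for the largest number
of vertices of an isthmus, with $d(G)=0$ if $G$ is non-separable.

\subsection{Semigroups and monoids}

All semigroups are finite. A semigroup is \textit{aperiodic} if its subgroups
are trivial. The \textit{wreath product} $S\wr T$ of transformation semigroups
$S$ on $Z$ and $T$ on $Q$ consists of the maps $(z,q)\mapsto(zs_q,qt)$, where
$t\in T$ and each $s_q\in S$. The \textit{Krohn--Rhodes complexity} $c(S)$ is
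the least number of group factors in an iterated wreath product of groups and
aperiodic semigroups that has $S$ as a quotient of a subsemigroup. We use the
following standard results; see \cite[Chapter 4]{RS09} and Tilson's chapters
in~\cite{E76}.

\begin{enumerate}[(C1)]
  \item Complexity does not increase on passing to a subsemigroup or a
    quotient, and is unchanged by adjoining an identity. We have $c(S\times
    T)=\max\{c(S),c(T)\}$ and $c(S\wr T)\le c(S)+c(T)$. Also, $c(S)=0$ if and
    only if $S$ is aperiodic.

  \item (Fundamental Lemma.) If a homomorphism $S\to T$ is injective on every
    subgroup of $S$, then $c(S)\le c(T)$. The hypothesis holds if every element
    of a subgroup of $S$ whose image is idempotent is itself idempotent.

  \item (Ideal Theorem and depth bound.) If $I$ is an ideal of $S$, then
    $c(S)\le c(I)+c(S/I)$. A semigroup of transformations of rank at most $t$
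    has complexity at most $t-1$.

  \item (Rhodes--Tilson~\cite{RT72}; see also \cite[Proposition 2.4]{A12}.) Let
    $K(S)$ be the smallest subsemigroup of $S$ that contains the idempotents
    and contains $akb$ and $bka$ whenever $k\in K(S)$ and $aba=a$. Suppose that
    $S$ is not aperiodic, and is generated by elements $s_1,\ldots,s_p$ with
    $S^1s_1\subseteq\cdots\subseteq S^1s_p$. Then $c(K(S))<c(S)$.
\end{enumerate}

Let $M$ be a monoid of transformations of $V$. A map is \textit{induced} by $M$
if it is the restriction of an element of $M$ to a subset of $V$. For
$Y\subseteq V$, we write $M_Y$ for the monoid of all maps $Y\to Y$ induced by
$M$. It is a quotient of a submonoid of $M$, so $c(M_Y)\le c(M)$. Every cycle
of an element of $M_Y$ is a cycle of an element of $M$, and $(M_Y)_Z\subseteq
M_Z$ whenever $Z\subseteq Y$.

\subsection{Arc-generated semigroups}

We write $\genset{D}^1$ for $\genset{D}$ together with the identity map. If $D$
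has no arcs, we take $l(D)=1$ and $c(\genset{D})=0$.

\begin{lemma}\label{lem:components}
  Let $G_1,\ldots,G_p$ be the underlying graphs of the strong components of a
  digraph $D$. Then the cycle lengths occurring in $\genset{D}^1$ are those
  occurring in some $\genset{G_i}^1$, and $c(\genset{D})=\max_i
  c(\genset{G_i})$.
\end{lemma}
\begin{proof}
  A strongly connected digraph generates the same semigroup as its underlying
  graph \cite[Lemma 6.51b]{R10}, \cite[Theorem 1]{HNP17}. So the arcs inside
  strong components generate a submonoid
  $N\cong\genset{G_1}^1\times\cdots\times\genset{G_p}^1$ of $\genset{D}^1$.

  Given a word $w$ in the arcs of $D$, obtain $\hat w$ by deleting the arcs
  between different strong components. A periodic point $x$ of $w$ never leaves
  its strong component while $w$ is applied, so $xw=x\hat w$. This proves the
  statement about cycles.

  The pairs $(w,\hat w)$ form a subsemigroup $U$ of $\genset{D}^1\times N$ that
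  projects onto $\genset{D}^1$. Suppose that $(w,\hat w)$ lies in a subgroup
  and $\hat w$ is idempotent. Then $w$ permutes its image, and agrees there
  with $\hat w$. So it fixes its image pointwise, and is idempotent. By (C2),
  $c(\genset{D})\le c(U)\le c(N)$. The reverse inequality follows from (C1).
\end{proof}

For the rest of this subsection, $G$ is a connected graph on $V$ with
$|V|\ge2$, and $M=\genset{G}^1$. Imagine pebbles placed on some of the
vertices. The arc $(x\to y)$ does nothing if $x$ is empty, and merges two
pebbles if $x$ and $y$ are both occupied. Otherwise it \textit{slides} a pebble
from $x$ to $y$, and this can be undone by $(y\to x)$. When only one vertex is
empty, we call it the \textit{hole}.

Two observations will be used repeatedly. First, the slide that moves the hole
from $u$ to a neighbour $u'$ maps $B_u$ onto $B_{u'}$, for every block $B$.
Indeed, this is clear for the block containing the edge $\{u,u'\}$, and for any
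other block the set $B_u=B_{u'}$ is not disturbed. Second, if
$a_0,a_1,\ldots,a_{q-1}$ are distinct and $q\ge3$, then
\begin{equation}\label{eq:rotation}
  (a_0\to a_1)\,(a_{q-1}\to a_0)(a_{q-2}\to a_{q-1})\cdots(a_1\to a_2)\,
  (a_0\to a_1)=(a_0\to a_1)\,(a_1\ a_2\ \cdots\ a_{q-1}).
\end{equation}
So if these vertices form a cycle of $G$, then the \textit{rotation} $(a_1\
\cdots\ a_{q-1})$ belongs to $M_{V-a_0}$.

Fix a vertex $v$, called the \textit{root}. The \textit{derived graph}
$G^\flat$ has vertex set $V-v$. Vertices $x\in B_v$ and $y\in C_v$ are adjacent
in $G^\flat$ if either $B=C$ and they are adjacent in $G$, or $B$ and $C$ are
distinct blocks with a common vertex. The graph $G^\flat$ is connected. If $G$
is a tree, then $G^\flat$ is isomorphic to its line graph.

\begin{lemma}\label{lem:derived}
  We have $\genset{G^\flat}^1\subseteq M_{V-v}$.
\end{lemma}
\begin{proof}
  Let $x\in B_v$ and $y\in C_v$ be adjacent in $G^\flat$. If $B=C$, then $(x\to
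  y)$ is an arc of $G$. Otherwise, let $w$ be the common vertex of $B$ and $C$.
  Put a pebble on each vertex of $V-v$ and slide the hole to $w$. The pebble
  from $x$ is now in $B-w$. If it is not adjacent to $w$, then we repeatedly
  rotate a cycle of $B$ through $w$ and this pebble until it is. This moves
  nothing outside $B$. Do the same in $C$ for the pebble from $y$, and then
  slide that pebble to $w$.

  These slides give a bijection $\sigma$ from $V-v$ to a subset of $V$, such
  that $\sigma$ and $\sigma^{-1}$ are induced by $M$, and $x\sigma$ and
  $y\sigma$ are adjacent in $G$. Hence $(x\to y)=\sigma\,(x\sigma\to
  y\sigma)\,\sigma^{-1}\in M_{V-v}$.
\end{proof}

For non-empty $Y\subseteq V$, let $\Gamma_Y$ be the graph on $Y$ in which $x$
and $y$ are adjacent when the transformations $(x\to y)$ and $(y\to x)$ of $Y$
both lie in $M_Y$.

\begin{corollary}\label{cor:contact}
  The graph $\Gamma_Y$ is connected, and every permutation in $M_Y$ is an
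  automorphism of it. Moreover, $M$ contains an idempotent with image $Y$.
\end{corollary}
\begin{proof}
  The graph $\Gamma_V$ contains $G$. Suppose that $\Gamma_Y$ is connected,
  $|Y|\ge2$ and $z\in Y$. By Lemma~\ref{lem:derived}, $\Gamma_{Y-z}$ contains
  the derived graph of $\Gamma_Y$ with root $z$, and so is connected. Also,
  $M_Y$ contains some $(z\to y)$, which retracts $Y$ onto $Y-z$. Downward
  induction on $|Y|$ gives the first and last assertions. The remaining one
  holds because $g^{-1}(x\to y)g=(xg\to yg)$ for a permutation $g$.
\end{proof}

\section{Cyclic properties}\label{sec:cyclic}

The aim of this section is to prove the following theorem and to draw its
algorithmic consequences.

\begin{theorem}\label{th:l}
  Let $G$ be a connected graph with $n\ge2$ vertices. Then
  $$
  l(G)=\begin{cases}
    n-2 & \text{if $G$ is non-separable and odd bipartite,}\\
    n-1-d(G) & \text{otherwise.}
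  \end{cases}
  $$
  The cycle lengths occurring in $\genset{G}$ are exactly $1,2,\ldots,l(G)$.
\end{theorem}

\subsection{Preliminary results}

The formula for non-separable graphs was deduced from Wilson's
theorem~\cite{W74} in \cite[Section 3.2]{EGM}.

\begin{proposition}[\cite{EGM}]\label{prop:nonsep}
  Let $G$ be a connected non-separable graph with $n\ge2$ vertices. Then
  $l(G)=n-2$ if $G$ is odd bipartite, and $l(G)=n-1$ otherwise.
\end{proposition}

\begin{lemma}\label{lem:isthmus}
  If a connected graph $G$ on $n$ vertices has an isthmus $p_1,\ldots,p_d$,
  then $l(G)\le n-1-d$.
\end{lemma}
\begin{proof}
  Let the sides $L$ and $R$ have sizes $a$ and $b$, so that $a+b=n-d$. Order
  the vertices linearly, with $L$ first, then $p_1,\ldots,p_d$, and then $R$.
  Suppose that $\alpha\in\genset{G}$ has a cycle $Y$ with $|Y|\ge a+b$. Put
  pebbles on $Y$ and colour the first $a$ of them red. Since $\alpha$ is
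  injective on $Y$, each arc in a factorisation of $\alpha$ either slides a
  pebble or does nothing.

  We claim that the red pebbles always remain the first $a$. A slide along the
  isthmus does not change the order of the pebbles. A slide within the initial
  segment $L\cup\{p_1\}$ requires an empty vertex there. That segment then
  holds at most $a$ pebbles, all red, and only these are reordered. Similarly,
  a slide within $R\cup\{p_d\}$ reorders only pebbles among the last $b$, none
  of which is red. This proves the claim. So $\alpha$ preserves a non-empty
  proper subset of the cycle $Y$, which is impossible.
\end{proof}

\begin{lemma}\label{lem:shorten}
  Let $G$ be connected and separable. Then $d(G^\flat)\le d(G)-1$, and
  $G^\flat$ is not both non-separable and odd bipartite.
\end{lemma}
\begin{proof}
  Let $v$ be the root, and suppose that $x\in B_v$ is a cut vertex of
  $G^\flat$. There are at least two blocks, and the sets belonging to
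  intersecting blocks are completely joined in $G^\flat$. So deleting $x$ would
  leave a connected graph if $|B_v|\ge2$. Hence $B$ is a bridge. If one end of
  $B$ were a leaf, then the other blocks would have connected union, and again
  deleting $x$ would leave a connected graph. So both ends of $B$ are cut
  vertices of $G$.

  Now let $x_1,\ldots,x_e$ be an isthmus of $G^\flat$, and let $B^1,\ldots,B^e$
  be the corresponding bridges of $G$. The bridges $B^i$ and $B^{i+1}$ share a
  vertex. It has degree $2$, since a third block containing it would put the
  edge $\{x_i,x_{i+1}\}$ in a triangle. Therefore $B^1,\ldots,B^e$ form an
  isthmus of $G$ with $e+1$ vertices. As $d(G)\ge1$, the first assertion
  follows.

  A cut vertex of degree at least $3$ lies either in three blocks, or in two
  blocks of which one is not a bridge. In both cases $G^\flat$ contains a
  triangle. If there is no such vertex, then $G$ is a path. So $G^\flat$ is a
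  path with at least two vertices, and is non-separable only when it has
  exactly two.
\end{proof}

\subsection{Classification results}

\begin{proof}[Proof of Theorem~\ref{th:l}]
  We prove the formula by induction on $n$. By Proposition~\ref{prop:nonsep} we
  may assume that $G$ is separable. Lemmas~\ref{lem:derived}
  and~\ref{lem:shorten} and the induction hypothesis give
  $$l(G)\ge l(G^\flat)=(n-1)-1-d(G^\flat)\ge n-1-d(G),$$
  and Lemma~\ref{lem:isthmus} gives the reverse inequality.

  Next, let $Y$ be a cycle of length $k\ge2$ of an element of $\genset{G}$. By
  Corollary~\ref{cor:contact}, $\Gamma_Y$ is connected and vertex-transitive.
  Every connected graph has a vertex that is not a cut vertex, so $\Gamma_Y$ is
  non-separable. Being regular of positive degree, it is not odd bipartite.
  Hence $l(\Gamma_Y)=k-1$ by Proposition~\ref{prop:nonsep}, and so the length
  $k-1$ also occurs in $\genset{G}$.
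\end{proof}

\begin{corollary}
  Let $k\ge1$. A connected graph $G$ on $n$ vertices satisfies $l(G)\le k$ if
  and only if $n\le k+1$, or $n=k+2$ and $G$ is odd bipartite, or $G$ has an
  isthmus with at least $n-k-1$ vertices. \qed
\end{corollary}

\begin{theorem}\label{th:algorithm}
  The following hold for inputs given as adjacency lists, with absolute implied
  constants.
  \begin{enumerate}[\rm (i)]
    \item For a digraph $D$ with $n$ vertices and $m$ arcs, the set of cycle
      lengths occurring in $\genset{D}$ can be computed in time $O(n+m)$.
    \item Given a connected graph $G$ with $n$ vertices and an integer $k$, one
      can decide whether $l(G)\le k$ in time $O(n+k^2)$.
  \end{enumerate}
\end{theorem}
\begin{proof}
  (i). Strong components, blocks, cut vertices and bipartiteness can be found
  in linear time by depth-first search~\cite{T72}. By
  Lemma~\ref{lem:components} and Theorem~\ref{th:l}, it remains to compute
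  $d(G)$ for a connected separable graph $G$. Mark the bridges whose ends are
  both cut vertices, and link two marked bridges if they share a vertex of
  degree $2$. The linked classes are paths, and are found in linear time. Then
  $d(G)-1$ is the size of the largest class, or $0$ if nothing is marked.

  (ii). Suppose that $l(G)\le k$. If $G$ is non-separable, then $n\le k+2$.
  Otherwise, the sizes $a,b$ of the sides of a longest isthmus satisfy $a+b\le
  k+1$, so at most $\binom{a+1}{2}+\binom{b+1}{2}\le\binom{k+2}{2}$ edges lie
  off the isthmus. In both cases $G$ has at most $n+\binom{k+2}{2}$ edges. So
  we answer \textit{No} as soon as we have read more edges than this, and
  otherwise apply (i).
\end{proof}

Unless $\mathrm{P}=\mathrm{NP}$, there is no similar algorithm for several
prescribed cycles at once.

\begin{proposition}
  It is NP-hard to decide, given a connected graph $G$ and integers
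  $k_1,\ldots,k_p$, whether some element of $\genset{G}$ has disjoint cycles of
  lengths $k_1,\ldots,k_p$.
\end{proposition}
\begin{proof}
  Given positive integers $k_i$ in unary with sum $tb$, it is NP-hard to decide
  whether they can be split into $t$ groups each of sum $b$; this contains
  \textsc{3-Partition}~\cite{GJ79}. Let $G$ consist of $t$ copies of $K_{b+1}$
  sharing a vertex $v$. An element with the required cycles permutes $V-u$ for
  some $u$. It acts there by slides, so it preserves each of the $t$ sets
  $B_u$, which have size $b$. Conversely, rotations of triangles through $v$
  generate all the permutations of $V-v$ that preserve each $B_v$.
\end{proof}

\section{Complexity}\label{sec:complexity}

To \textit{fork} a vertex is to add two new vertices adjacent to it, which may
or may not be adjacent to each other. A \textit{fork} is a graph, other than
the path on three vertices, obtained by forking one end of a path
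$p_1,\ldots,p_d$ with $d\ge1$. These are the graphs $Q_n$ and $R_n$
of~\cite{EGM}. A \textit{double fork} is obtained by forking both $p_1$ and
$p_d$; when $d=1$, the same vertex is forked twice. For example, the triangle
is a fork and the bowtie is a double fork.

\begin{theorem}\label{th:complexity}
  Let $G$ be a connected graph with $n\ge2$ vertices. Then $c(\genset{G})$ is
  given by the first line that applies:
  $$
  c(\genset{G})=\begin{cases}
    0 & \text{if $G$ is a path,}\\
    1 & \text{if $G$ is a fork,}\\
    2 & \text{if $G$ is a double fork,}\\
    n-2 & \text{if $G$ has a cycle of length at least $4$,}\\
    n-3 & \text{if $G$ has a vertex of degree at least $4$,}\\
        & \text{\quad or a triangle with two vertices of degree $3$,}\\
    n-4 & \text{otherwise.}
  \end{cases}
  $$
  The complexity for an arbitrary digraph is the maximum of these values over
  the underlying graphs of its strong components, and can be computed in linear
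  time.
\end{theorem}

The plan is to take derived graphs until a long cycle appears. We show that a
long cycle forces the largest possible complexity, and that all the earlier
stages can be handled together by a single group factor.

\subsection{A lower bound}

For $2$-connected graphs, the next result is in \cite[Theorem 1]{HNP17}.

\begin{proposition}\label{prop:lower}
  If a connected graph $G$ with $n$ vertices has a long cycle, then
  $c(\genset{G})\ge n-2$.
\end{proposition}
\begin{proof}
  Let $M=\genset{G}^1$. We construct sets $Y_{n-1}\supset\cdots\supset Y_2$
  with $|Y_i|=i$, and permutations $\rho_i\in M_{Y_i}$, each having a single
  non-trivial cycle $O_i$. For $i\ge3$ we require that $|O_i|\ge3$, and we
  choose $z_i\in O_i$ adjacent to $z_i\rho_i$ in $\Gamma_{Y_i}$.

  To start, let $a_0,\ldots,a_{q-1}$ be a long cycle of $G$. Take
  $Y_{n-1}=V-a_0$, $\rho_{n-1}=(a_1\ \cdots\ a_{q-1})$ and $z_{n-1}=a_1$.

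  Given $Y_i$, $\rho_i$ and $z_i$ with $i\ge3$, put $Y_{i-1}=Y_i-z_i$ and
  $x=z_i\rho_i$. By Corollary~\ref{cor:contact}, the graph $\Gamma_{Y_i}$
  contains the cycle $z_i,z_i\rho_i,z_i\rho_i^2,\ldots$. Its rotation
  $\pi=\pi_{i-1}\in M_{Y_{i-1}}$ is obtained by deleting $z_i$ from the cycle
  of $\rho_i$. We define $\rho_{i-1}$, and a group $P_{i-1}\subseteq
  M_{Y_{i-1}}$ containing it, as follows.
  \medskip

  \noindent\textbf{Case 1: $\boldsymbol{O_i=Y_i}$.} Put $\rho_{i-1}=\pi$ and
  $P_{i-1}=\genset{\pi}$. Then $O_{i-1}=Y_{i-1}$, and we can take $z_{i-1}=x$.
  \medskip

  \noindent\textbf{Case 2: $\boldsymbol{O_i\ne Y_i}$.} Since $\Gamma_{Y_i}$ is
  connected, some $w\in Y_i\setminus O_i$ is adjacent to a point of $O_i$. As
  $\rho_i$ is an automorphism fixing $w$, the vertex $w$ is adjacent to all of
  $O_i$. Rotating the triangle $z_i,x,w$ gives $\theta=(x\ w)\in M_{Y_{i-1}}$.
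  Put
  $$P_{i-1}=\genset{\pi,\theta},\qquad
  \rho_{i-1}=\pi^{-1}\theta\pi\theta=(x\ \ w\ \ x\pi),\qquad z_{i-1}=x.$$

  In both cases the requirements are met. Let $N_k$ be the normal closure of
  $\pi_k$ in $P_k$. Then
  \begin{equation}\label{eq:normal}
    \rho_k\in N_k\quad(2\le k\le n-2),\qquad\qquad
    N_k=P_k\quad(2\le k\le n-3).
  \end{equation}
  The first statement is clear, as is the second if $P_k$ arises from Case 1.
  If $P_k$ arises from Case 2 and $k\le n-3$, then $\rho_{k+1}$ also arose from
  Case 2, and so is a $3$-cycle. Then $\pi_k$ is a transposition and $P_k$ is a
  symmetric group on three points, so $N_k=P_k$.

  Let $e_{n-1}$ be the identity on $Y_{n-1}$, and let $e_{i-1}=e_i\,(z_i\to
  z_i\rho_i)$ for $i\ge3$. Each $e_i$ is an idempotent of $M_{Y_{n-1}}$ with
  image $Y_i$, and $e_{i-1}e_i=e_{i-1}$. For $2\le i\le n-1$, let $T_i\le
  M_{Y_{n-1}}$ be generated by $e_i\rho_i$ and the groups $e_kP_k$ with $2\le
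  k<i$. Each generator lies in a subgroup of $T_i$ with identity some $e_k$, so
  the principal left ideals of the generators form a chain. Since $T_i$ is not
  aperiodic, (C4) gives $c(K(T_i))<c(T_i)$.

  We claim that $T_{i-1}\subseteq K(T_i)$ for $i\ge3$. Let $2\le k<i$, and
  write $\rho=\rho_{k+1}$ and $b_p=z_{k+1}\rho^p$. The semigroup $T_i$ contains
  $e_{k+1}\rho$ and $e_k$. Hence it contains, for every $p$, the idempotent
  $$(e_{k+1}\rho^{-p})\,e_k\,(e_{k+1}\rho^{p})=e_{k+1}\,(b_p\to b_{p+1}).$$
  By \eqref{eq:rotation}, $e_k\pi_k$ is a product of these idempotents, so it
  lies in $K(T_i)$. The set $K(T_i)\cap e_kP_k$ is a subgroup of $e_kP_k$, and
  it is normal by the definition of $K(T_i)$. Therefore $e_kN_k\subseteq
  K(T_i)$, and the claim follows from \eqref{eq:normal}.

  Thus $c(T_i)>c(T_{i-1})$ for $3\le i\le n-1$. Since $T_2$ is a group of order
  $2$, we obtain $c(M)\ge c(T_{n-1})\ge n-2$.
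\end{proof}

\subsection{An upper bound}

A \textit{pair} $(G,H)$ consists of a connected graph $G$ and a group $H$ of
automorphisms of $G$ generated by disjoint transpositions, each of which
exchanges two adjacent vertices. We allow $H$ to be trivial. Let $M(G,H)$ be
the monoid generated by $H$ and the arcs of $G$. The permutations in $M(G,H)$
are the elements of $H$.

If $(u\ w)\in H$, then every other neighbour of $u$ is also a neighbour of $w$.
So $u$ and $w$ lie in no block except the one containing the edge $\{u,w\}$.
Consequently $H$ maps each block to itself.

By a \textit{generator} we mean an element of $H$ or an arc of $G$. For a
vertex $u$ and a generator $s$, put $u\cdot s=us$ if $s\in H$, and $u\cdot s=x$
if $s=(x\to y)$. In both cases $s$ maps $V-u$ into $V-u\cdot s$.

Suppose that $G$ has at least two vertices and no long cycle, and let $v$ be
the root. Each $B_v$ is then a single vertex or an edge, so up to isomorphism
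$G^\flat$ does not depend on $v$. Let $H^\flat$ be the group of all
permutations of $V-v$ that preserve each $B_v$. Then $(G^\flat,H^\flat)$ is a
pair.

\begin{lemma}\label{lem:thin}
  If $(G,H)$ is a pair with at least two vertices and no long cycle, then
  $M(G,H)_{V-v}\subseteq M(G^\flat,H^\flat)$.
\end{lemma}
\begin{proof}
  For each $u\in V$, choose a bijection $\tau_u:V-u\to V-v$ taking each $B_u$
  to $B_v$, with $\tau_v$ the identity. If $\{x,y\}$ is an edge of $G-u$ lying
  in the block $C$, then one of its ends is in $C_u$. The other end is in
  $C_u$, or in $B_u$ for a block $B$ that meets $C$. Hence $\tau_u$ takes edges
  of $G-u$ to edges of $G^\flat$.

  We claim that $\tau_u^{-1}s\tau_{u\cdot s}\in M(G^\flat,H^\flat)$ for every
  vertex $u$ and generator $s$. If $s\in H$, or $s$ is an arc with $u$ as an
  end, then $s$ maps each $B_u$ onto $B_{u\cdot s}$. So the map in question
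  lies in $H^\flat$.

  Otherwise $s=(x\to y)$ with $u\notin\{x,y\}$. Choose a path
  $x=x_0,\ldots,x_t=u$, and put
  $$\omega=(x_1\to x_0)(x_2\to x_1)\cdots(x_t\to x_{t-1}).$$
  This slides the hole from $x$ to $u$, and so maps each $B_x$ onto $B_u$.
  Hence $\tau_x=\omega\tau_ug$ on $V-x$, for some $g\in H^\flat$. All the
  factors of $s\omega$ except the last are arcs of $G-u$, and the last does
  nothing to the points of $V-u$. Therefore
  $\tau_u^{-1}s\tau_x=\tau_u^{-1}(s\omega)\tau_ug$ is a product of arcs of
  $G^\flat$ followed by $g$. This proves the claim.

  Now suppose that $\alpha\in M(G,H)$ maps $V-v$ into itself, and let $w$ be a
  neighbour of $v$. Following $\alpha$ by $(v\to w)$ does not change its
  restriction to $V-v$. So we may assume that $\alpha=s_1\cdots s_p$, where the
  $s_i$ are generators and $s_p=(v\to w)$. Put $u_0=v$ and $u_i=u_{i-1}\cdot
  s_i$. Then $u_p=v$, and the restriction of $\alpha$ to $V-v$ is the product
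  of the maps $\tau_{u_{i-1}}^{-1}s_i\tau_{u_i}$.
\end{proof}

We next describe an automaton that can name $r$ pebbles, given the set of
vertices that they occupy. Let $N$ be a monoid of transformations of $V$. An
\textit{$r$-configuration} is an injective map $f:\{1,\ldots,r\}\to V$. An
\textit{$r$-tracker} for $N$ consists of a finite set $Z$ of states, a
transformation $z\mapsto z*\alpha$ of $Z$ for each $\alpha\in N$, and a set
$\C_z$ of $r$-configurations for each $z\in Z$, such that the following hold.
\begin{enumerate}[(T1)]
  \item The transformations $z\mapsto z*\alpha$ generate a semigroup of
    complexity at most $1$.
  \item Every $r$-subset of $V$ is the image of a member of some $\C_z$, and no
    two members of the same $\C_z$ have the same image.
  \item If $f\in\C_z$ and $f\alpha$ is injective, then
    $f\alpha\in\C_{z*\alpha}$.
  \item If $f\in\C_z$, and $N$ contains a transposition $(a\ b)$ with
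    $\{a,b\}\not\subseteq\im f$, then $f\,(a\ b)\in\C_z$.
\end{enumerate}

We do not require $*$ to be an action. It is therefore enough to define $*$,
and to check (T3), on a generating set: fix a factorisation of each $\alpha$
and compose. A tracker for $N$ is also a tracker for any submonoid of $N$.

If $|V|=r$, then $N$ always has an $r$-tracker. Indeed, let $Z$ be the group of
permutations in $N$, fix a configuration $f$, and put $\C_z=\{fz\}$. Let
$z*\alpha$ be $z\alpha$ if $\alpha$ is a permutation, and $z$ otherwise.
Condition (T4) is then vacuous.

\begin{lemma}\label{lem:tracker-bound}
  Let $G$ be a connected graph with $n$ vertices, and let $2\le t\le n$. If
  $M=\genset{G}^1$ has an $r$-tracker whenever $t\le r\le n$, then $c(M)\le
  t-1$.
\end{lemma}
\begin{proof}
  Let $I$ be the ideal of elements of rank less than $t$, which is non-empty by
  Corollary~\ref{cor:contact}. By (C3), it suffices to show that $c(M/I)\le1$.

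  Let $S_r$ be the semigroup in (T1) for the $r$-tracker. Each $\alpha\in M$
  determines an element of $M/I\times\prod_rS_r$. Let $U$ be the semigroup that
  these elements generate; it projects onto $M/I$. We show that the projection
  of $U$ to $\prod_rS_r$ satisfies the hypothesis of (C2).

  Let $(\beta,(\eta_r)_r)$ lie in a subgroup of $U$, with every $\eta_r$
  idempotent. If $\beta$ is the zero of $M/I$, then it is idempotent. Otherwise
  $\beta$ is a transformation that permutes its image $Y$, and $r=|Y|\ge t$.
  Choose $z$ and $f\in\C_z$ with $\im f=Y$. Repeated use of (T3) gives
  $f\beta\in\C_{z\eta_r}$ and $f\beta^2\in\C_{z\eta_r^2}=\C_{z\eta_r}$. Both
  configurations have image $Y$, so they are equal by (T2). Hence $\beta$ fixes
  $Y$ pointwise and is idempotent. It follows that $c(M/I)\le c(U)\le1$.
\end{proof}

The following lemma is the key step: one more empty vertex can be handled
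without a further group factor.

\begin{lemma}\label{lem:step}
  Let $(G,H)$ be a pair with vertex set $V$, let $M=M(G,H)$, and let $v\in V$
  and $1\le r<|V|$. If $M_{V-v}$ has an $r$-tracker, then so does $M$.
\end{lemma}
\begin{proof}
  Write $N=M_{V-v}$, and let its tracker have states $z\in Z$ and sets $\C_z$.
  For one vertex $u$ in each orbit of $H$, let $\tau_u:V-u\to V-v$ be obtained
  by sliding the hole from $u$ to $v$. If the orbit is $\{u,w\}$, define
  $\tau_w=(u\ w)\tau_u$ on $V-w$. Every $\tau_u$ and its inverse are induced by
  $M$. Therefore
  \begin{equation}\label{eq:conjugate}
    \tau_u^{-1}\alpha\tau_{u'}\in N\qquad\text{whenever $\alpha\in M$ maps
    $V-u$ into $V-u'$.}
  \end{equation}

  The states of the new tracker are the ordered pairs $(z,O)$, where $z\in Z$
  and $O$ is an orbit of $H$. We set
  $$\C_{(z,O)}=\set{f}{f\tau_u\in\C_z\text{ for some }u\in O\setminus\im f}.$$
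  If $O=\{u,w\}$ and both points are empty, then $f\tau_u=f\tau_w$. So the
  choice of $u\in O\setminus\im f$ is immaterial.

  For each generator $s$ and orbit $O$, fix a vertex $u=u(O,s)\in O$. If $s$ is
  an arc with an end in $O$, we choose $u$ to be such an end. Put $\bar
  s=\tau_u^{-1}s\tau_{u\cdot s}\in N$, and define
  $$(z,O)*s=(z*\bar s,\,O'),\qquad\text{where $O'$ is the orbit of
  $u\cdot s$.}$$

  \noindent\textbf{(T1).} On the second coordinate, elements of $H$ act as the
  identity and arcs act as constant maps. These generate an aperiodic
  semigroup. Since $\bar s$ depends only on $O$ and $s$, the new semigroup lies
  in a wreath product of the old one with an aperiodic semigroup. Now apply
  (C1).
  \medskip

  \noindent\textbf{(T2).} Given an $r$-set $Y$, choose $u\notin Y$ and
  $g\in\C_z$ with image $Y\tau_u$. Then $g\tau_u^{-1}$ has image $Y$ and lies
  in $\C_{(z,O)}$, where $O$ is the orbit of $u$. If $f,f'\in\C_{(z,O)}$ have
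  the same image $Y$, and $u\in O\setminus Y$, then $f\tau_u=f'\tau_u$ by (T2)
  for $N$. So $f=f'$.
  \medskip

  \noindent\textbf{(T4).} Let $f\in\C_{(z,O)}$ and $u\in O\setminus\im f$, and
  let $(a\ b)\in M$ with $\{a,b\}\not\subseteq\im f$. Then $\{a,b\}$ is an
  orbit of $H$. If it is $O$, say $O=\{u,w\}$, then $f\,(u\ w)$ leaves $w$
  empty, and $f\,(u\ w)\tau_w=f\tau_u\in\C_z$. Otherwise $(a\ b)$ fixes $u$. By
  \eqref{eq:conjugate} the transposition $(a\tau_u\ \,b\tau_u)$ lies in $N$,
  and (T4) for $N$ gives $f\,(a\ b)\tau_u\in\C_z$.
  \medskip

  \noindent\textbf{(T3).} Let $f\in\C_{(z,O)}$, and let $s$ be a generator such
  that $fs$ is injective. Write $u=u(O,s)$ and $\C'=\C_{(z,O)*s}$. If
  $u\notin\im f$, then $fs$ leaves $u\cdot s$ empty, and
  $$fs\tau_{u\cdot s}=(f\tau_u)\bar s\in\C_{z*\bar s}.$$
  So $fs\in\C'$, as required.

  Suppose instead that $u\in\im f$. Then $O=\{u,w\}$ with $w\notin\im f$. Let
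  $f^*=f\,(u\ w)$. This lies in $\C_{(z,O)}$ by (T4), and leaves $u$ empty. By
  the previous paragraph, $f^*s\in\C'$ provided that $f^*s$ is injective. There
  are three cases.
  \medskip

  \noindent\textbf{Case 1: $\boldsymbol{s\in H}$, or $\boldsymbol{s}$ is an arc
  with no end in $\boldsymbol{O}$.} Here $s$ commutes with $(u\ w)$, so
  $fs=f^*s\,(u\ w)$. Thus $f^*s$ is injective, and it occupies exactly one
  point of $O$. So $f^*s\in\C'$, and $fs\in\C'$ by (T4).
  \medskip

  \noindent\textbf{Case 2: $\boldsymbol{s}$ is an arc with both ends in
  $\boldsymbol{O}$.} Then $fs=f^*s\in\C'$.
  \medskip

  \noindent\textbf{Case 3: $\boldsymbol{s=(x\to y)}$ has exactly one end in
  $\boldsymbol{O}$.} By our choice, this end is $u$. The other end is adjacent
  to $u$, and hence to $w$, so $x,y,w$ form a triangle. Since $fs$ is
  injective, the only pebble of $f$ on this triangle is the one at $u$. In $fs$
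  that pebble is at $y$, and in $f^*$ it is at $w$. Therefore
  $$f^*s=f^*\in\C'\qquad\text{and}\qquad fs=f^*\,(y\ w).$$
  Both configurations leave $x=u\cdot s$ empty, and $f^*\tau_x\in\C_{z*\bar
  s}$. Rotating the triangle shows that $M$ induces the transposition $(y\ w)$
  of $V-x$. So $(y\tau_x\ \,w\tau_x)\in N$ by \eqref{eq:conjugate}. As
  $y\notin\im f^*$, condition (T4) for $N$ gives $fs\tau_x\in\C_{z*\bar s}$.
  Hence $fs\in\C'$.
\end{proof}

\subsection{Classification results}

Let $G$ be a connected graph with $n\ge2$ vertices. Put $G_0=G$ and let $H_0$
be trivial. As long as $G_i$ has at least two vertices and no long cycle, put
$(G_{i+1},H_{i+1})=(G_i^\flat,H_i^\flat)$. The vertex set $V_i$ of $G_i$ has
size $n-i$. Let $j(G)$ be the index $j$ such that $G_j$ has a long cycle, or
$\infty$ if there is none. This does not depend on the roots chosen.

\begin{proposition}\label{prop:j}
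  If $j=j(G)$ is finite, then $c(\genset{G})=n-j-2$. Otherwise
  $c(\genset{G})\le1$.
\end{proposition}
\begin{proof}
  Let $M=\genset{G}^1=M(G_0,H_0)$. We claim that $M$ has an $r$-tracker
  whenever $r=n-k\ge2$ and $0\le k\le j+1$. This is known for $k=0$, so let
  $k\ge1$.

  The monoid $M(G_{k-1},H_{k-1})$ acts on $r+1$ points. Every monoid on $r$
  points has an $r$-tracker, so this monoid has one by Lemma~\ref{lem:step}.
  Now suppose that $i<k-1$ and that $M(G_{i+1},H_{i+1})$ has an $r$-tracker.
  Since $i<j$, Lemma~\ref{lem:thin} shows that $M(G_i,H_i)_{V_{i+1}}$ has one,
  and then so does $M(G_i,H_i)$ by Lemma~\ref{lem:step}. The claim follows by
  downward induction on $i$.

  If $j=\infty$, then Lemma~\ref{lem:tracker-bound} with $t=2$ gives
  $c(M)\le1$. If $j$ is finite, then $n-j\ge4$, and the same lemma with
  $t=n-j-1$ gives $c(M)\le n-j-2$. Finally, repeated use of
  Lemma~\ref{lem:derived} gives $\genset{G_j}\subseteq M_{V_j}$. So $c(M)\ge
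  n-j-2$ by Proposition~\ref{prop:lower}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:complexity}]
  If $G$ has a long cycle, then $j(G)=0$. Suppose that it has none. The blocks
  through a vertex of degree $k$ contribute a clique of size $k$ to $G^\flat$.
  Also,
  \begin{equation}\label{eq:triangle}
    \text{if a triangle meets two other blocks, then the derived graph has a
    $4$-cycle.}
  \end{equation}
  Indeed, the two vertices contributed by the triangle are both adjacent to a
  vertex from each of the other two blocks. So $j(G)=1$ if $G$ has a vertex of
  degree at least $4$, or a triangle with two vertices of degree $3$.

  Suppose that neither occurs, and that $G\ne K_3$. Then each triangle has
  exactly two vertices of degree $2$. Deleting the edge between them, in every
  triangle, leaves a tree $T$ of maximum degree at most $3$. The graph
  $G^\flat$ is isomorphic to the line graph of $T$, whose blocks are bridges
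  and triangles, so $j(G)\ge2$. If some vertex of degree $3$ in $T$ has two
  neighbours that are not leaves, then \eqref{eq:triangle} applies to
  $G^\flat$, and $j(G)=2$. Otherwise, deleting the leaves of $T$ leaves a path,
  only the ends of which can have degree $3$ in $T$. In that case $G$ is a
  path, a fork or a double fork.

  The derived graph of a path is a path. That of a fork is a fork, except that
  $K_3^\flat=K_2$. So paths and forks have $j(G)=\infty$, and complexity at
  most $1$. By Theorem~\ref{th:l}, $l(G)=1$ for a path and $l(G)=2$ for a fork.
  A transformation semigroup is aperiodic exactly when all cycles of its
  elements have length $1$, so the complexities are $0$ and $1$, respectively.

  A double fork on a path with $d$ vertices has $n=d+4$. If $d=1$, then it has
  a vertex of degree $4$, and $j(G)=1$. If $d\ge2$, then its derived graph is a
  double fork on a path with $d-1$ vertices. Hence $j(G)=d$, and the complexity
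  is $n-d-2=2$.

  The last three lines of the formula are the cases $j(G)=0,1,2$ of
  Proposition~\ref{prop:j}. The statement about digraphs follows from
  Lemma~\ref{lem:components}. Each condition in the formula can be checked in
  linear time from the blocks and the degrees.
\end{proof}

The complexity can also be expressed in terms of cycles of transformations.

\begin{corollary}\label{cor:periodic}
  Let $G$ be a connected graph with $l(G)\ge3$. Then $c(\genset{G})+1$ is the
  largest number of periodic points of an element of $\genset{G}$ that has a
  cycle of length at least $3$.
\end{corollary}
\begin{proof}
  The graph $G$ is neither a path nor a fork, so $j=j(G)$ is finite. Rotating a
  long cycle of $G_j$ gives an element of $\genset{G}$ with a cycle of length
  at least $3$ and at least $n-j-1$ periodic points.

  Conversely, suppose that the set $Y$ of periodic points of
  $\alpha\in\genset{G}$ has size $n-i$, with $i\le j$. Choose the first $i$
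  roots outside $Y$, so that $V_i=Y$. Let $e\in\genset{G}^1$ be an idempotent
  with image $Y$. Then $\alpha e$ maps each of $V_1,\ldots,V_i$ into itself,
  and agrees with $\alpha$ on $Y$. By repeated use of Lemma~\ref{lem:thin}, the
  restriction of $\alpha$ to $Y$ is a permutation in $M(G_i,H_i)$. It therefore
  lies in $H_i$, and its cycles have length at most $2$. The result now follows
  from Proposition~\ref{prop:j}.
\end{proof}

We finish with Rhodes's conjecture.

\begin{corollary}
  Let $D$ be a strongly connected antisymmetric digraph with $n\ge3$ vertices.
  If $n>3$ and every block of the underlying graph is a triangle, then
  $c(\genset{D})=n-3$. In all other cases $c(\genset{D})=n-2$.
\end{corollary}
\begin{proof}
  The underlying graph $G$ has no bridge. If some block is not a triangle, then
  $G$ has a long cycle, and $j(G)=0$. If $G=K_3$, then the complexity is
  $1=n-2$. Otherwise $G$ has no long cycle and two of its triangles meet, so
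  $j(G)=1$. Apply Lemma~\ref{lem:components} and Proposition~\ref{prop:j}.
\end{proof}

Thus there are counterexamples to \cite[Conjecture 6.51i(1)]{R10} for every odd
$n\ge5$. The smallest consists of two directed triangles with a common vertex.

\end{document}
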